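\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\La}{\Lambda}
\newcommand{\op}{\oplus}
\newcommand{\red}{{\rm red}}

\begin{document}
\title{Global critical charts for affine d-critical loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
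A d-critical locus $(X,s)$, in the sense of Joyce, is Zariski locally the critical locus of a function on a smooth $\C$-scheme. For affine $X$ we determine when a single function suffices.

\smallskip
\noindent(a) There is a class $\gamma(X,s)$ in the odd Witt group $W^1(X)$ which vanishes if and only if $(X,s)$ is a global critical locus.

\smallskip
\noindent(b) It has a lift $\hat\gamma(X,s)\in GW^1(X)$, which vanishes if and only if $(X,s)$ is the critical locus of a polynomial on some affine space.

\smallskip
\noindent(c) Every class in $W^1$ of a smooth affine variety arises from such an obstruction. Hence there are orientable, and even arbitrarily highly connected, affine d-critical loci which are not global critical loci.

\smallskip
\noindent(d) Every affine d-critical locus of dimension at most one is a global critical locus. This fails in dimension two.

\smallskip
Parts (a) and (b) also hold equivariantly for a reductive group.
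\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Let $(X,s)$ be an algebraic d-critical locus over $\C$, as defined by Joyce \cite{Joyc} and recalled in \S\ref{s21}. Thus $X$ is covered by open sets of the form $\Crit(f)$, for regular functions $f$ on smooth schemes $U$, and $s$ records each $f$ modulo the square of the ideal of $X$. We call $(U,f)$ a {\it global chart\/} if it covers all of $X$, and a {\it polynomial chart\/} if in addition $U=\A^n$.

Moduli schemes of simple sheaves on Calabi--Yau 3-folds are d-critical loci, by Pantev et al.\ \cite{PTVV} and the Darboux theorem of Brav, Bussi and Joyce \cite{BBJ}. That theorem is local, whereas many constructions and computations in Donaldson--Thomas theory, such as \cite{BBS,KoSo}, start from one globally defined function. Global charts have been found for particular moduli problems, for instance by Kinjo and Masuda \cite{KiMa}. In general the evident necessary condition is orientability, and I know of no earlier necessary and sufficient condition, even for affine $X$.

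This paper solves the existence problem in the affine case. The main results are Theorems \ref{t4}, \ref{t5} and \ref{t6}, which say the following.
\begin{itemize}
\item[(a)] For affine $X$ we construct a class $\gamma(X,s)\in W^1(X)$. A global chart exists if and only if $\gamma(X,s)=0$.
\item[(b)] The class lifts to $\hat\gamma(X,s)\in GW^1(X)$, and a polynomial chart exists if and only if $\hat\gamma(X,s)=0$.
\item[(c)] Given a smooth affine variety $B$ and $\xi\in W^1(B)$, there is an affine d-critical cone $(X,s)$ over $B$ with $\gamma(X,s)|_B=\xi$. By Bott periodicity this gives arbitrarily highly connected examples with no global chart. So neither orientability, nor the vanishing of finitely many obstruction classes in singular cohomology, implies that a global chart exists. The simplest orientable example is
\begin{equation}
X=\{ad-bc=1,\ bv=v^2=0\}\subset\A^5,\qquad s=\tfrac12abv^2.
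\label{e11}
\end{equation}
\item[(d)] If $X$ is affine and $\dim X\le1$, a global chart always exists. If $X$ is finite there is a polynomial chart on $\A^n$ for every $n\ge2$ such that $X$ embeds in $\A^n$.
\end{itemize}

Here is the idea behind (a). Embed $X$ in $\A^n$ with ideal $I=(a_1,\ldots,a_m)$, and represent $s$ by a polynomial $f$. Whenever a vector field $v$ satisfies $v(f)=\sum c_ia_i$ modulo $I^2$, record the vector
\[
\bigl(c_1,\ldots,c_m,\ v(a_1),\ldots,v(a_m)\bigr)\in\cO_X^{2m}.
\]
However singular $X$ may be, these vectors form a Lagrangian subbundle $\La\subset\cO_X^{2m}$. Changing $f$ by an element of $I^2$ shears $\La$, and $f$ is a chart near $X$ exactly when $\La$ is a graph over the first $m$ coordinates. So the search for a chart becomes a problem in symplectic linear algebra over the ring of functions on $X$.

The closest earlier work I know is by Hennion, Holstein and Robalo \cite{HHR}. They show that the stack of local charts of a $(-1)$-shifted symplectic derived scheme becomes contractible after dividing by quadratic bundles and by $\A^1$-isotopies. This controls how charts glue up to isotopy. Our results concern the existence of an actual chart, and use no derived geometry. Statement (a) is also an algebraic counterpart of the theorem of Giroux \cite{Giro} and Latour \cite{Lato}, by which the stable Gauss map of a Lagrangian immersion governs the existence of generating families. The linear algebra in \S\ref{s22}--\S\ref{s23} is essentially known from that subject and from algebraic surgery \cite{BaLa,Lato,Rani}; we prove the statements we need.

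We do not treat non-affine $X$, where the coherent cohomology groups that we repeatedly discard need not vanish.

\medskip
\noindent{\bf Conventions.} Schemes are separated and of finite type over $\C$. Vector bundles are identified with locally free sheaves, and may have different ranks on different connected components. A subbundle is locally a direct summand.

\section{Background}
\label{s2}

\subsection{D-critical loci}
\label{s21}

Joyce \cite[\S2.1]{Joyc} associates to each scheme $X$ a sheaf $\cS_X$. For every closed embedding $X\hookrightarrow U$ with $U$ smooth and ideal $I$, there is an identification
\[
\cS_X=\Ker\bigl({\rm d}:\cO_U/I^2\longrightarrow\Omega_U/I\Omega_U\bigr),
\]
and likewise for open subsets of $X$. These identifications are compatible with pullback by any morphism $U'\to U$ that commutes with the embeddings of $X$. The subsheaf $\cS_X^0$ consists of the sections vanishing on $X^\red$.

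\begin{dfn}
Let $s\in H^0(\cS_X^0)$, and let $R\subseteq X$ be open. A {\it chart\/} on $R$ is a smooth scheme $U$, a closed embedding $R\hookrightarrow U$ with ideal $I$, and a regular function $f$ on $U$, such that $R=\Crit(f)$ as schemes and $s|_R=f+I^2$. The pair $(X,s)$ is a {\it d-critical locus\/} if $X$ is covered by open sets with charts. A chart is {\it global\/} if $R=X$, and {\it polynomial\/} if moreover $U=\A^n$.
\end{dfn}

A d-critical locus has a canonical line bundle $K_{X,s}$ on $X^\red$, which restricts to $K_U^{\otimes2}$ in each chart \cite[Th.~2.28]{Joyc}. It is {\it orientable\/} if $K_{X,s}$ has a square root. This holds if there is a global chart. By the Kummer sequence it also holds if $H^2(X(\C);\Z/2)=0$.

\subsection{Lagrangian pairs}
\label{s22}

For the rest of \S\ref{s2}, $X$ is any affine scheme. For a vector bundle $P$ on $X$, give $H(P)=P\op P^*$ the symplectic form $\langle c,w'\rangle-\langle c',w\rangle$. We write elements of $H(P)$ as $(c,w)$.

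\begin{dfn}
A {\it Lagrangian pair\/} $(P,\La)$ is a vector bundle $P$ with a Lagrangian subbundle $\La\subset H(P)$. We say $\La$ is a {\it graph\/} if it projects onto $P$. It is then the graph of a symmetric morphism $P\to P^*$. Consider the following moves.
\begin{itemize}
\item[(M1)] Transport $\La$ by the map $H(\phi)$ induced by an isomorphism $\phi:P\to P'$.
\item[(M2)] Apply to $\La$ a shear $u_q(c,w)=(c+qw,w)$ or $l_q(c,w)=(c,w+qc)$, where $q:P^*\to P$, respectively $q:P\to P^*$, is symmetric.
\item[(M3)] Replace $(P,\La)$ by $(P\op K,\La\op K)$ or by $(P\op K,\La\op K^*)$, for a vector bundle $K$.
\end{itemize}
Write $W^1(X)$ for the set of Lagrangian pairs modulo the equivalence relation these moves generate. Define $GW^1(X)$ in the same way, but allowing only free bundles $P,K$. In both sets, $0$ denotes the class of $(0,0)$. There is an obvious map $GW^1(X)\to W^1(X)$, and classes pull back along morphisms of affine schemes.
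\end{dfn}

A graph has class $0$, since a shear $l_q$ takes it to $P$. Under direct sum, $W^1(X)$ is the Witt group of skew-symmetric formations and $GW^1(X)$ is the corresponding Grothendieck--Witt group; see \cite{BaLa,Karo,Rani}. This explains the notation, but we use nothing about these groups beyond the definition above.

\subsection{Generating forms}
\label{s23}

\begin{dfn}
A {\it generating form\/} over $P$ consists of a vector bundle $K$ and a quadratic form $Q(c,k)$ on $P\op K$, such that $\partial_kQ:P\op K\to K^*$ is surjective. It {\it generates\/}
\[
\La_Q=\bigl\{(c,\partial_cQ(c,k)):\partial_kQ(c,k)=0\bigr\}\subset H(P).
\]
\end{dfn}

Surjectivity of $\partial_kQ$ means that, on each fibre, no nonzero element of $K$ lies in the radical of $Q$. So the bundle $\Ker\partial_kQ$ maps isomorphically onto a subbundle $\La_Q$. This is isotropic by symmetry of $Q$, and Lagrangian by the exact sequence
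\begin{equation}
0\longrightarrow\La_Q\longrightarrow P\op K\longrightarrow K^*\longrightarrow0.
\label{e21}
\end{equation}

\begin{lem}
\label{l21}
If\/ $(K,Q)$ generates $\La$, there is a symmetric $q:(P\op K)^*\to P\op K$ such that\/ $u_q(\La\op K^*)$ is a graph.
\end{lem}

\begin{proof}
Put $P'=P\op K$, and let $\Gamma\subset H(P')$ be the graph of $\partial Q$. The projection $\Gamma\to K^*$ is surjective. As $X$ is affine it has a splitting, with image $S\subset\Gamma$ say. The subbundles $K$ and $S$ are isotropic and perfectly paired. Hence $K\op S\cong H(K)$, and $H(P')=E\op(K\op S)$, where $E=(K\op S)^\perp$. The projection $E\to K^\perp/K=H(P)$ is a symplectic isomorphism.

Since $P'$ is a Lagrangian containing $K$, we have $P'=(P'\cap E)\op K$, and $P'\cap E$ projects onto $P$. Similarly $\Gamma=(\Gamma\cap E)\op S$, and $\Gamma\cap E=\Gamma\cap K^\perp$ projects onto $\La$. We obtain a symplectic automorphism $\Phi$ of $H(P')=H(P)\op H(K)$ with $\Phi(P')=P'$ and $\Phi(\La\op K^*)=\Gamma$. Any symplectic automorphism preserving $P'$ has the form $H(\phi)\circ u_q$. Then $u_q(\La\op K^*)=H(\phi)^{-1}\Gamma$ is a graph.
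\end{proof}

\begin{prop}
\label{p2}
A pair $(P,\La)$ has class $0$ in $W^1(X)$ if and only if\/ $\La$ has a generating form. If\/ $P$ is free, it has class $0$ in $GW^1(X)$ if and only if\/ $\La$ has a generating form with $K$ free.
\end{prop}

\begin{proof}
The `if' parts follow from Lemma \ref{l21}. For the converse, call a pair {\it good\/} if it has a generating form. The pair $(0,0)$ is good, so it is enough to show that the moves and their inverses preserve goodness. This is clear for (M1).

Set $\La^\vee=\{(w,c):(c,w)\in\La\}\subset H(P^*)$. If $Q$ generates $\La$, then
\[
Q^\vee(w;c,k)=\langle c,w\rangle-Q(c,k)
\]
is a generating form over $P^*$, with auxiliary bundle $P\op K$, and it generates $\La^\vee$. Thus $\La$ is good if and only if $\La^\vee$ is. Passing to $\La^\vee$ exchanges the two kinds of shear, and also the two kinds of move (M3). So we need only consider $l_q$ and $\La\mapsto\La\op K_0$.

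If $Q$ generates $\La$, then $Q+\frac12\langle c,qc\rangle$ generates $l_q\La$, and the extension of $Q$ by zero on $K_0$ generates $\La\op K_0$. Conversely, suppose $Q(c,c_0,k)$ generates $\La\op K_0$. Then $\Ker\partial_kQ\cong\La\op K_0$ surjects onto $K_0$ by the coordinate $c_0$. Therefore $\partial_kQ$ is still surjective on $\{c_0=0\}$, and $Q(c,0,k)$ generates $\La$.

If all the given bundles are free, so are all the auxiliary bundles just constructed. This proves the second statement.
\end{proof}

\section{The obstruction classes}
\label{s3}

From now on $(X,s)$ is a d-critical locus with $X$ affine.

\begin{dfn}
A {\it presentation\/} $(U,f,P,a)$ of $(X,s)$ consists of a closed embedding of $X$ in a smooth scheme $U$, with ideal $I$, a regular function $f$ on $U$ with $s=f+I^2$, a vector bundle $P$ on $X$, and a surjection $a:P\to I/I^2$. It is {\it free\/} if $U$ is an affine space and $P$ is free. Free presentations exist, as $X$ is affine.

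Write $T=TU|_X$. For $v\in T$ and $g\in I/I^2$, the derivative $v(g)\in\cO_X$ is well defined. Since ${\rm d}f\in I\Omega_U$, differentiating $f$ along any extension of $v$ gives a well-defined element $\partial_vf\in I/I^2$. We have
\begin{equation}
v(\partial_{v'}f)=v'(\partial_vf),
\label{e31}
\end{equation}
because the Lie bracket of two vector fields also maps $f$ into $I$. Define $\nu:T\to P^*$ by $\langle c,\nu(v)\rangle=v(a(c))$, and define a coherent subsheaf of $H(P)$ by
\begin{equation}
\La=\La(U,f,P,a)=\bigl\{(c,\nu(v)):c\in P,\ v\in T,\ a(c)=\partial_vf\bigr\}.
\label{e32}
\end{equation}
\end{dfn}

\begin{thm}
\label{t3}
{\bf(a)} For every presentation, $\La$ is a Lagrangian subbundle of\/ $H(P)$.

\smallskip
\noindent{\bf(b)} The class $\gamma(X,s)$ of\/ $(P,\La)$ in $W^1(X)$ is independent of the presentation. For free presentations, so is its class $\hat\gamma(X,s)$ in $GW^1(X)$.

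\smallskip
\noindent{\bf(c)} $X$ is an open subscheme of\/ $\Crit(f)$ if and only if\/ $\La$ is a graph.
\end{thm}

We prove the theorem in \S\ref{s31}--\S\ref{s32}.

\subsection{Changing the presentation}
\label{s31}

For a symmetric $q:P^*\to P$, with matrix $(q_{ij})$ in a local basis $(e_i)$ of $P$, put
\[
q(a)=\tfrac12\textstyle\sum_{i,j}q_{ij}\,a(e_i)a(e_j)\in I^2/I^3.
\]
Since $a$ is surjective and $X$ is affine, every global section of $I^2/I^3$ is of this form.

\begin{lem}
\label{l3}
Let\/ $(U,f,P,a)$ be a presentation, with subsheaf\/ $\La$.
\begin{itemize}
\item[{\rm(i)}] If\/ $f'-f\in H^0(I^2)$ has image $q(a)$ in $I^2/I^3$, then $\La(U,f',P,a)=u_q\La$.
\item[{\rm(ii)}] For any vector bundle $K$ we have $\La(U,f,P\op K,a\op0)=\La\op K$.
\item[{\rm(iii)}] Let\/ $\pi:U'\to U$ be smooth, and let\/ $X\hookrightarrow U'$ lift the embedding of\/ $X$ in $U$. Put\/ $K=\Omega_{U'/U}|_X$. Then there is a presentation $(U',f\circ\pi,P\op K,a')$ whose subsheaf is $\La\op K^*$.
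\end{itemize}
\end{lem}

\begin{proof}
For (i), the Leibniz rule gives $\partial_vf'=\partial_vf+a(q\nu(v))$. Part (ii) is immediate from \eqref{e32}.

For (iii), let $I'$ be the ideal of $X$ in $U'$. Locally there is an \'etale morphism $U'\to U\times\A^k$ over $U$ taking $X$ to $X\times\{0\}$. Hence
\[
0\longrightarrow I/I^2\longrightarrow I'/I'^2\longrightarrow K\longrightarrow0
\]
is exact. Choose a splitting $b:K\to I'/I'^2$, and set $a'(c,k)=a(c)+b(k)$. Also split $TU'|_X=T\op K^*$, where $K^*$ is the vertical tangent bundle. For $(v,u)\in T\op K^*$, the derivative of $f\circ\pi$ along $(v,u)$ is $\partial_vf\in I/I^2$. It equals $a'(c,k)$ if and only if $k=0$ and $a(c)=\partial_vf$. Moreover $\nu'(v,u)=(\nu(v),u+\lambda(v))$ for some $\lambda:T\to K^*$. Since $u$ is unconstrained, the new subsheaf is $\La\op K^*$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
\label{s32}

The moves (M1)--(M3) make sense for arbitrary coherent subsheaves of $H(P)$. We first show that they relate the subsheaves of any two presentations $(U_i,f_i,P_i,a_i)$, $i=1,2$.

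Embed $X$ diagonally in $U_1\times U_2$. By Lemma \ref{l3}(iii) for the two projections, we may assume that the embeddings agree. Choose $\phi:P_2\to P_1$ with $a_1\phi=a_2$. The automorphism $(c_1,c_2)\mapsto(c_1+\phi c_2,c_2)$ of $P_1\op P_2$ identifies $a_1\op a_2$ with $a_1\op0$, and similarly with the indices exchanged. So by Lemma \ref{l3}(ii) and (M1) we may also assume that $(P_1,a_1)=(P_2,a_2)$. Finally $f_1-f_2\in H^0(I^2)$, as both represent $s$, and Lemma \ref{l3}(i) applies. If both presentations are free, only free bundles have been used.

The moves and their inverses preserve the property of being a Lagrangian subbundle. This property is local, and \eqref{e32} commutes with restriction to open sets. So to prove (a) we may shrink $X$, take $(U,f)$ to be a chart, and take $P=T$ and $a(c)=\partial_cf$. By \eqref{e31} we have
\[
\langle c',\nu(v)\rangle=v(\partial_{c'}f)=c'(\partial_vf).
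\]
Thus $\nu:T\to T^*$ is symmetric, and $\partial_cf=\partial_vf$ implies $\nu(c)=\nu(v)$. Hence $\La$ is the graph of $\nu$, the Hessian of $f$, and is a Lagrangian subbundle. This proves (a), and (b) follows from the previous paragraph.

For (c), let $J\subseteq I$ be the ideal of $\Crit(f)$. By Nakayama's Lemma, $J=I$ near $X$ if and only if $J+I^2=I$. This says that every $a(c)$ is of the form $\partial_vf$, that is, $\La$ projects onto $P$. \qed

\section{Existence of global charts}
\label{s4}

We can now state the main theorem.

\begin{thm}
\label{t4}
Let\/ $(X,s)$ be an affine d-critical locus.
\begin{itemize}
\item[{\bf(a)}] $(X,s)$ has a global chart\/ $(U,f)$ if and only if\/ $\gamma(X,s)=0$ in $W^1(X)$. In this case $U$ can be chosen affine.
\item[{\bf(b)}] $(X,s)$ has a polynomial chart if and only if\/ $\hat\gamma(X,s)=0$ in $GW^1(X)$.
\end{itemize}
The analogues hold for the action of a reductive group, as in\/ {\rm\S\ref{s43}}.
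\end{thm}

The two conditions are different, already for smooth curves.

\begin{ex}
Let $X$ be smooth and affine, so that $s=0$. Then $(X,0)$ is itself a global chart, and $\gamma(X,0)=0$. If $X=\Crit(f)\subset\A^n$, the Hessian of $f$ is nondegenerate on the normal bundle of $X$, and taking determinants shows that $K_X^{\otimes2}$ is trivial. This fails for the complement of a general point in a smooth projective curve of genus at least two. So for such a curve $\hat\gamma(X,0)\ne0$.
\end{ex}

\subsection{Theorem \ref{t4}(a): charts on smooth schemes}
\label{s41}

We need to realize an arbitrary vector bundle in Lemma \ref{l3}(iii). This is the usual \'etale lifting of idempotents.

\begin{lem}
\label{l4}
Let\/ $X$ be closed in a smooth affine scheme $U$, and let\/ $K$ be a vector bundle on $X$. Then there is a smooth morphism $U'\to U$ with $U'$ affine, and a lift\/ $X\hookrightarrow U'$, such that\/ $\Omega_{U'/U}|_X\cong K$.
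\end{lem}

\begin{proof}
Write $K$ as the image of an idempotent $r\times r$ matrix $e$ over $\cO_X$, and extend $e$ to a matrix $\tilde e$ over $\cO_U$. Let $Z$ be the smooth affine scheme of idempotent $r\times r$ matrices. Its tangent space at $z$ is $\{\delta:z\delta+\delta z=\delta\}$, and this contains every commutator $[z,y]$. So $[z,\tilde e(x)]$ is a section of the pullback of $TZ$ to $U\times Z$. Its zero scheme $U_1$ contains $X$, embedded as the graph of $e$.

At a point of this graph, the derivative of the section in the $Z$ direction is $\delta\mapsto[\delta,e]$, which has eigenvalues $\pm1$ on $T_eZ$. Hence $U_1\to U$ is \'etale along $X$. Disjoint closed subsets of an affine scheme are separated by a function, so we may replace $U_1$ by an affine open neighbourhood of $X$ which is \'etale over $U$. The image of $z$ is a vector bundle $\tilde K$ on $U_1$ extending $K$. Take $U'=\Spec\Sym\tilde K$, with $X$ embedded in the zero section.
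\end{proof}

Suppose $(U,f)$ is a global chart. Extend it to a presentation with $P=TU|_X$. By Theorem \ref{t3}(c) the resulting $\La$ is a graph, so $\gamma(X,s)=0$.

Conversely, suppose $\gamma(X,s)=0$, and choose a free presentation $(\A^n,f,P,a)$. By Proposition \ref{p2} its Lagrangian $\La$ has a generating form $(K,Q)$. Lemmas \ref{l4} and \ref{l3}(iii) give a presentation $(U',f',P\op K,a')$ with $U'$ affine, whose Lagrangian is $\La\op K^*$. By Lemma \ref{l21} there is a $q$ such that $u_q(\La\op K^*)$ is a graph.

Write $I'$ for the ideal of $X$ in $U'$. As $U'$ is affine, we can lift $q(a')$ to a function $g\in H^0(I'^2)$. Put $F=f'+g$. Then $F$ represents $s$, and by Lemma \ref{l3}(i) and Theorem \ref{t3}(c) we have
\begin{equation}
\Crit(F)=X\amalg Y
\label{e41}
\end{equation}
as schemes, for some closed subscheme $Y\subset U'$. Choose a regular function $h$ on $U'$ with $h|_X=1$ and $h|_Y=0$. The restriction of $F$ to the affine open set $\{h\ne0\}$ is a global chart. \qed

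\subsection{Theorem \ref{t4}(b): polynomial charts}
\label{s42}

A polynomial chart extends to a free presentation whose Lagrangian is a graph, so it forces $\hat\gamma(X,s)=0$.

Conversely, if $\hat\gamma(X,s)=0$, then by Proposition \ref{p2} we may take $K$ free in \S\ref{s41}. In place of Lemma \ref{l4} we can then use $U'=\A^n\times\A^k$, for $k$ the rank of $K$. So $F$ in \eqref{e41} and $h$ are polynomials. Introduce two more variables, and set
\[
\hat F(x,y,z)=F(x)+y\bigl(zh(x)-1\bigr).
\]
The ideal $\hat I$ of $\Crit(\hat F)$ is generated by $zh-1$, $yh$ and $\partial_iF+yz\,\partial_ih$. Equivalently, it is generated by $zh-1$, $y$ and $\partial_iF$. Thus projection to $x$ identifies $\Crit(\hat F)$ with $\Crit(F)\cap\{h\ne0\}=X$. As $\hat F-F\in\hat I^2$, the polynomial $\hat F$ represents $s$, and is a polynomial chart. \qed

\subsection{Reductive group actions}
\label{s43}

Let a reductive group $G$ act on $X$, preserving $s$. Define $W^1_G(X)$ and $GW^1_G(X)$ as in \S\ref{s22}, requiring all bundles and morphisms to be equivariant, and reading `free' as `of the form $V\otimes\cO_X$ for a representation $V$'. In charts and presentations, require $G$ to act on $U$ compatibly with its action on $X$, and $f$ to be invariant. Read `affine space' as `representation'. Then Theorems \ref{t3} and \ref{t4} remain true.

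Indeed, $X$ embeds equivariantly in a representation, and every equivariant coherent sheaf on $X$ is a quotient of a free one. Theorem \ref{t3}(a),(c) do not involve the action. In Lemma \ref{l4} we use idempotents in ${\rm End}(V)$ for a representation $V$, and in \S\ref{s42} we let $G$ act trivially on $y,z$. Every remaining choice in \S\ref{s23}--\S\ref{s42}, namely of $f,\phi,\tilde e,g,h$ and the various splittings, lifts an invariant element along a surjection of rational $G$-modules. As $G$ is reductive, each lift can be chosen invariant.

\section{Realizing the obstruction}
\label{s5}

Next we show that the obstruction $\gamma$ is subject to no universal constraint.

\begin{thm}
\label{t5}
Let\/ $B$ be a smooth affine variety, and\/ $(P,\La)$ a Lagrangian pair on $B$. Let\/ $\rho:U\to B$ be the total space of\/ $\La$, with tautological section $(c,w)$ of\/ $\rho^*H(P)$. Define
\[
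f=\tfrac12\langle c,w\rangle,\qquad X=\{w=0,\ {\rm d}f=0\}\subset U,\qquad s=f+I^2,
\]
where $I$ is the ideal of\/ $X$. Then $(X,s)$ is an affine d-critical locus. It contains the zero section $B$, the space $X(\C)$ deformation retracts onto $B(\C)$, and
\[
\gamma(X,s)|_B=[P,\La]\quad\text{in $W^1(B)$.}
\]
\end{thm}

\begin{ex}
\label{x5}
Let $P=\cO_B$, so that $\La$ is given by a morphism $B\to\mathbb P^1$, and suppose this morphism is smooth. Let $(a,b)$ be a local generator of $\La$, with fibre coordinate $v$. Then $w=bv$ and $f=\frac12abv^2$. Where $b\ne0$ we have $I=(v)$. Near $\{b=0\}$, the function $a$ is a unit and ${\rm d}b\ne0$, so $v^2\in I$. In both cases $I=(bv,v^2)$, and $X^\red=B$.

Taking $B={\rm SL}_2$, and $(a,b)$ the first row of the matrix, gives \eqref{e11}.
\end{ex}

\begin{cor}
\label{c5}
{\bf(a)} There is an affine d-critical locus of dimension two with no global chart.

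\smallskip
\noindent{\bf(b)} For each $j\ge0$ there is an orientable affine d-critical locus with no global chart, such that\/ $X(\C)$ is homotopy equivalent to the sphere $S^{8j+3}$. For $j=0$ we can take the three-dimensional example \eqref{e11}.
\end{cor}

\subsection{Proof of Theorem \ref{t5}}

We have ${\rm d}f\in I\Omega_U$ and $f\in I$, so $s\in H^0(\cS^0_X)$. The ideal $I$ is homogeneous for scaling in the fibres, and its generators have positive degree. So $X$ contains $B$, and scaling gives the deformation retraction.

Regard a local section $u=(c_u,w_u)$ of $\La$ as a vertical vector field on $U$. As $\La$ is isotropic,
\begin{equation}
u(f)=\tfrac12\langle c_u,w\rangle+\tfrac12\langle c,w_u\rangle=\langle c_u,w\rangle.
\label{e51}
\end{equation}

Fix a point of $B$. In the fibre of $H(P)$ over it, a general Lagrangian subspace is transverse to both $P$ and $\La$. Such a subspace has the form $\{(-qy,y):y\in P^*\}$ with $q$ symmetric. Extending $q$, we find that $u\mapsto c_u+qw_u$ is an isomorphism $\La\to P$ over a neighbourhood $B'$ of the point. Put $f_q=f+\frac12\langle qw,w\rangle$. By \eqref{e51},
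\[
u(f_q)=\langle c_u+qw_u,w\rangle.
\]
So over $B'$ the vertical derivatives of $f_q$ generate the ideal $(w)$. Since ${\rm d}f_q\equiv{\rm d}f$ modulo $(w)$, we get $\Crit(f_q)=X$ over $B'$. Also $f_q-f\in I^2$. Thus $f_q$ is a chart, and $(X,s)$ is a d-critical locus.

To compute $\gamma$, choose a connection on $\La$, which exists as $B$ is affine. Write $\tilde\tau$ for the horizontal lift of a vector field $\tau$ on $B$. By \eqref{e51} we obtain a presentation $(U,f,P_X,a)$ by setting
\[
P_X=\rho^*(P\op TB)|_X,\qquad a(c',\tau)=\langle c',w\rangle+\tilde\tau(f).
\]
Its Lagrangian $\La_X$ contains the sections $\bigl((c_u,0),\nu(u)\bigr)$ and $\bigl((0,\tau),\nu(\tilde\tau)\bigr)$.

The functions $\langle c',w\rangle$ are linear on the fibres of $\rho$, the functions $\tilde\tau(f)$ are quadratic, and horizontal lifts are tangent to the zero section. Hence along $B$ we have $\nu(u)=(w_u,0)$ and $\nu(\tilde\tau)=0$. It follows that $\La_X|_B$ contains $\La\op TB$. Both are Lagrangian subbundles, so they are equal. By (M3), $\gamma(X,s)|_B=[P,\La]$. \qed

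\subsection{Proof of Corollary \ref{c5}}

By Theorems \ref{t4} and \ref{t5} and Proposition \ref{p2}, it is enough to find suitable Lagrangians which have no generating form.

For (a), let $B$ be the surface of idempotent $2\times2$ matrices of rank one, and let $\La\subset\cO_B^2=H(\cO_B)$ be the image of the idempotent. Then $B$ is an $\A^1$-bundle over $\mathbb P^1$, and $\La$ generates $\Pic B\cong\Z$. A generating form would give $\La\cong(\det K)^{\otimes2}$ by \eqref{e21}, which is impossible. By Example \ref{x5}, the resulting $X$ has dimension two.

For (b), put $n=8j+3$ and $m=2^{4j}$. The irreducible module for the Clifford algebra of $\mathbb R^{n+1}$ is quaternionic, and splits as $S^+\op S^-$ with $S^\pm\cong\mathbb H^m$. Clifford multiplication $S^+\to S^-$ therefore gives a linear map $\sigma$ from $\mathbb R^{n+1}$ to $2m\times2m$ complex matrices, with $\sigma(S^n)\subset{\rm Sp}(m)$. As a complex module $S^+\op S^-$ is the spinor module, so by Atiyah, Bott and Shapiro \cite{ABS}, $\sigma|_{S^n}$ generates $\pi_n({\rm U})=\Z$. Hence it also generates $\pi_n({\rm Sp})=\Z$.

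By Bott \cite{Bott}, $\pi_n({\rm Sp}/{\rm U})=\pi_{n+1}({\rm Sp})=\Z/2$ and $\pi_{n-1}({\rm U})=0$. So $\pi_n({\rm Sp})\to\pi_n({\rm Sp}/{\rm U})$ is surjective, and the image of $\sigma$ is nonzero. Here ${\rm Sp}(m)/{\rm U}(m)$ is the Grassmannian of Lagrangian subspaces of $\C^{2m}$.

Let $B=\{\sum x_i^2=1\}\subset\A^{n+1}$, which deformation retracts onto the real sphere $S^n$. Since $S^n$ is Zariski dense in $B$, the complexification of $\sigma$ maps $B$ to ${\rm Sp}_{2m}(\C)$. Put $P=\cO_B^m$ and $\La=\sigma(P)\subset H(P)$. We have shown that for every $l\ge0$, the map
\[
g_l:S^n\longrightarrow{\rm Sp}(m+l)/{\rm U}(m+l)
\]
classifying $\La\op\cO_B^l$ is not null-homotopic.

Suppose $(K,Q)$ generates $\La$. Complex vector bundles on odd spheres are stably trivial. So after adding squares of new auxiliary variables to $Q$, we may assume $K|_{S^n}$ is topologically trivial, of rank $k\ge1$ say. Then $g_l$ factors through the space $\mathcal G$ of generating forms on $\C^{m+l}\op\C^k$.

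The complement of $\mathcal G$ in the vector space of all quadratic forms consists of the forms whose radical contains a line in $\C^k$. It is a closed subvariety of complex codimension at least
\[
(m+l+k)-(k-1)=m+l+1.
\]
Hence $\mathcal G$ is $2(m+l)$-connected, and $g_l$ is null-homotopic for large $l$. This is a contradiction.

The resulting $X$ is orientable since $H^2(X(\C);\Z/2)=0$. When $j=0$, we have $B\cong{\rm SL}_2$ and $g_0$ is the Hopf map. Up to transposing matrices, this is the last case of Example \ref{x5}. \qed

\section{Dimensions zero and one}
\label{s6}

Finally we show that the dimension in Corollary \ref{c5}(a) is the least possible, and that finite schemes need no extra variables.

\begin{thm}
\label{t6}
{\bf(a)} Every affine d-critical locus of dimension at most one has a global chart.

\smallskip
\noindent{\bf(b)} Let\/ $(X,s)$ be a finite d-critical locus which embeds in $\A^n$, where $n\ge2$. Then it has a polynomial chart on $\A^n$.
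\end{thm}

\begin{rem}
Orientability thus guarantees a global chart for affine $X$ of dimension at most one, where it is automatic, and does not in dimension three. We do not decide the case of orientable affine surfaces.
\end{rem}

\subsection{Theorem \ref{t6}(a): curves}

By Theorem \ref{t4} it is enough to show that $W^1(X)=0$. We may assume $X$ is connected. Let $(P,\La)$ be a Lagrangian pair with $P$ of rank $m\ge1$.

Suppose $m\ge2$. As $m>\dim X$, a general section $(c,w)$ of $\La$ vanishes nowhere. Choose $q$ general in a finite-dimensional space of symmetric morphisms $P\to P^*$ which spans every fibre. Where $c=0$, the section $w+qc$ is nonzero. Where $c\ne0$, its vanishing at a given point imposes $m>\dim X$ independent conditions on $q$. So after applying $l_q$ we may assume that $w$ vanishes nowhere.

Contraction with $w$ is now a surjection $\Sym^2P\to P$, so after a shear $u_{q'}$ we may assume $c=0$. Split $P=P_1\op P_0$ with $P_1=\Ker w$, so that $w$ generates $P_0^*$. Then $P_0^*\subset\La\subset(P_0^*)^\perp$, and therefore $\La=\La_1\op P_0^*$ for a Lagrangian $\La_1\subset H(P_1)$. By (M3) and induction, we reduce to $m=1$.

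Now $\La$ is a line bundle, embedded by morphisms $c:\La\to P$ and $w:\La\to P^*$ with no common zero. After a general shear $u_q$, the zero scheme $D$ of $c$ is finite. Since $H^2_{\text{\'et}}(X,\mu_2)=0$, there is a line bundle $K$ with $\La\cong P\otimes K^2$. Thus
\[
c\in H^0(K^{-2}),\qquad w\in H^0(P^{-2}\otimes K^{-2}).
\]
The section $w$ is invertible on $D$, and units in finite-dimensional commutative $\C$-algebras have square roots. So we can choose $\beta\in H^0(P^{-1}\otimes K^{-1})$ with $\beta^2=-w$ on $D$. Write $w+\beta^2=\alpha c$ with $\alpha\in H^0(P^{-2})$, and define
\[
Q(p,k)=\tfrac12\alpha p^2+\beta pk+\tfrac12ck^2
\]
on $P\op K$. Then $\partial_kQ=\beta p+ck$ is surjective. In local trivializations its kernel is spanned by $(c,-\beta)$, so $\La_Q$ is spanned by $(c,\alpha c-\beta^2)=(c,w)$. Hence $Q$ generates $\La$, and Proposition \ref{p2} completes the proof. \qed

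\subsection{Theorem \ref{t6}(b): finite schemes}

Choose a free presentation on $\A^n$. As in the proof of Theorem \ref{t5}, at each of the finitely many points of $X$ some shear $u_q$ makes $\La$ a graph. So by Lemma \ref{l3}(i) and Theorem \ref{t3}(c) there is a polynomial $g$ representing $s$, with $\Crit(g)=X\amalg Y$.

We may assume that $Y$ is finite. To see this, let $h_1,\ldots,h_r$ generate $I^3$, and let $V$ be the span of the $h_j$ and $x_ih_j$. For each $x\notin X$, the map $V\to T_x^*\A^n$ taking $h$ to ${\rm d}h|_x$ is surjective. So the pairs $(x,h)$ with $x\notin X$ and ${\rm d}(g+h)|_x=0$ form a variety of dimension $\dim V$. Replace $g$ by $g+h$ for a general $h\in V$. This changes neither $s$ nor $\La$.

Choose linear coordinates $(t,x')\in\A^1\times\A^{n-1}$ such that the finite sets $t(X)$ and $t(Y)$ are disjoint. Let $\theta(t)$ be a polynomial whose set of roots is $t(Y)$. Since $n\ge2$ and $\Crit(g)$ is finite, ${\rm d}g$ does not vanish at all points of any hyperplane. Hence for a general affine linear map $\ell:\A^1\to\A^{n-1}$, the derivative of $t\mapsto g(t,\ell(t))$ is nonzero at every root of $\theta$. Define
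\[
\Psi(t,x')=\bigl(t,\ \ell(t)+\theta(t)^2x'\bigr),\qquad f=g\circ\Psi.
\]

On the hyperplanes $\{\theta=0\}$ we have $\partial f/\partial t=\frac{{\rm d}}{{\rm d}t}g(t,\ell(t))\ne0$. On their complement, $\Psi$ is an automorphism and the critical locus of $g$ is exactly $X$. Therefore $\Psi$ identifies $\Crit(f)$ with $X$, compatibly with $s$, and $f$ is a polynomial chart on $\A^n$. \qed

\end{document}
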